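\documentclass[11pt]{extarticle}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mb Z}
\newcommand{\Q}{\mb Q}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the Pre-Bloch Group of a Curve of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field of any characteristic. We show that functions of degree at most $2g+1$ generate the pre-Bloch group of the function field of $X$. Modulo the two-term relations, the five-term relations among these functions are a complete set of relations. The generation statement extends theorems of Dupont and Poulsen ($g=0$) and of Bolbachan ($g=1$, characteristic $0$). Over $\ol{\mb F}_p$ and with rational coefficients we find the best bound that depends only on the genus: for $g\geq 2$ it is $g+1$.
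\end{abstract}

\section{Introduction}
\subsection{Summary}

The Bloch--Wigner dilogarithm $D(z)=\Im Li_2(z)+\arg(1-z)\ln|z|$, extended by linearity, vanishes on the expressions
\begin{equation}
\label{five}
[x]-[y]+[y/x]-\left[\frac{1-x^{-1}}{1-y^{-1}}\right]+\left[\frac{1-x}{1-y}\right].
\end{equation}
These expressions, the five-term relations, make sense over any field.

Throughout the paper $k$ is an algebraically closed field of arbitrary characteristic, $X$ is a smooth connected projective curve of genus $g$ over $k$, and $K=k(X)$. The divisor of $f\in K^\times$ is written $(f)$. The \emph{degree} of $f$ is the degree of its divisor of zeros, so constants have degree $0$.

\begin{definition}
The \emph{pre-Bloch group} $B_2(K)$ is the abelian group with generators $[f]$, $f\in K\bs\{0,1\}$, and relations (\ref{five}) for all distinct $x,y\in K\bs\{0,1\}$. The generators with $\deg f\leq m$ span a subgroup $\mc F_mB_2(K)$.
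\end{definition}

Dupont and Poulsen \cite{DP} showed that $B_2(K)=\mc F_1B_2(K)$ for the projective line. Bolbachan \cite{Bo} showed that $B_2(K)=\mc F_3B_2(K)$ for an elliptic curve in characteristic zero. From this he deduced a conjecture of Goncharov and Levin \cite[Conjecture 3.30]{GL} on the elliptic dilogarithm, and he asked for a generalization to all genera. Our main result answers this question.

\begin{theorem}
\label{thm:main}
For every curve $X$ of genus $g$ over an algebraically closed field, the elements $[f]$ with $\deg f\leq 2g+1$ generate $B_2(K)$.
\end{theorem}

The same bound holds for the relations. Let $\ol B_2(K)$ be the quotient of $B_2(K)$ by the two-term relations
\begin{equation}
\label{two}
[f]+[f^{-1}],\qquad [f]+[1-f].
\end{equation}
These elements of $B_2(K)$ are killed by $6$ (see \cite[\S1]{S}), so the two groups agree once $6$ is inverted. Let $\ol B_2^{(m)}(K)$ be the abelian group with generators $[f]$, $\deg f\leq m$, and with only those relations (\ref{five}) and (\ref{two}) in which every argument has degree at most $m$.

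\begin{theorem}
\label{thm:rel}
For $m\geq 2g+1$ the natural map $\ol B_2^{(m)}(K)\to \ol B_2(K)$ is an isomorphism.
\end{theorem}

As far as we know, this is new even for complex elliptic curves.

Theorem \ref{thm:main} has two direct consequences. Write $\Lambda^2K^\times$ for the quotient of $K^\times\otimes K^\times$ by the elements $f\otimes h+h\otimes f$. If $X=E$ is an elliptic curve, and $\alpha_i,\beta_i,\gamma_i$ are the points where $f$ equals $0,1,\infty$, listed with multiplicities, then the \emph{elliptic Bloch relation} of $f$ (see \cite{Bl,GL}) is
$$\eta_f=\sum_{i,j}\left([\alpha_i-\beta_j]+[\beta_i-\gamma_j]+[\gamma_i-\alpha_j]\right)\in\Z[E].$$

\begin{corollary}
\label{cor}
\begin{enumerate}
\item The group $K_2(K)$ is the quotient of $\Lambda^2K^\times$ by the elements $f\wedge(1-f)$ with $\deg f\leq 2g+1$.
\item On an elliptic curve in any characteristic, each $\eta_f$ is an integral combination of elements $[z]+[-z]$ and elements $\eta_h$ with $\deg h=3$.
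\end{enumerate}
\end{corollary}

In characteristic zero the second statement is due to Bolbachan \cite{Bo}.

We turn to the question of sharpness. Let $d(X)$ be the least $m$ with $\mc F_mB_2(K)=B_2(K)$, and let $d_\Q(X)$ be the least $m$ for which this holds after tensoring with $\Q$. Thus $d_\Q(X)\leq d(X)\leq 2g+1$.

\begin{proposition}
\label{prop:lower}
\begin{enumerate}
\item If $g\leq 1$, then $d_\Q(X)=d(X)=2g+1$.
\item Let $g\geq 2$. If $X$ is hyperelliptic, or has smooth hyperelliptic reduction at some valuation of $k$, then $d_\Q(X)\geq g+1$. In particular this holds for a very general complex curve.
\end{enumerate}
\end{proposition}

Over the algebraic closure of a finite field this lower bound is exact.

\begin{theorem}
\label{thm:finite}
Let $k=\ol{\mb F}_p$ and $g\geq 2$. Then the elements $[f]$ with $\deg f\leq g+1$ span $B_2(K)\otimes\Q$. Consequently the maximum of $d_\Q(X)$ over all curves of genus $g$ over $\ol{\mb F}_p$ equals $g+1$, and every hyperelliptic curve attains it.
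\end{theorem}

We do not know whether the bound of Theorem \ref{thm:main} is optimal for $g\geq2$. For a very general complex curve we obtain only $g+1\leq d(X)\leq 2g+1$.

\subsection{The Plan of Proofs}

Section \ref{sec:ded} derives Corollary \ref{cor} from Theorem \ref{thm:main} and proves Proposition \ref{prop:lower}.

Theorem \ref{thm:main} is proved in Section \ref{sec:degree}. It follows by induction from

\begin{proposition}
\label{prop:step}
If $\deg f=n\geq 2g+2$, then $[f]$ is a signed sum of four generators of degree less than $n$.
\end{proposition}

The idea of lowering the degree with an auxiliary function that shares some zeros, ones and poles with $f$ comes from \cite{Bo}, where this function is built from $\wp$. We obtain it from Nagata's theorem on ruled surfaces \cite{N}, which needs no genericity assumption.

In Section \ref{sec:rel} we prove Theorem \ref{thm:rel} by covering a part of a product of trees with horoballs. Such coverings are familiar from reduction theory over function fields, see \cite{H,St}. Section \ref{sec:finite} proves Theorem \ref{thm:finite} by Fourier analysis on the Jacobian.

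\section{The Deduction of Corollary \ref{cor} and the Lower Bounds}
\label{sec:ded}

By \cite[Lemma 1.1]{S}, the rule $[f]\mapsto f\wedge(1-f)$ defines a homomorphism $\delta\colon B_2(K)\to\Lambda^2K^\times$. Its cokernel is $K_2(K)$ by Matsumoto's theorem. Hence Theorem \ref{thm:main} gives the first statement of Corollary \ref{cor}.

For the second statement we argue as in \cite{Bo}. Let $\Z[E]^-$ be $\Z[E]$ modulo the elements $[z]+[-z]$, and define
$$\lambda\colon\Lambda^2K^\times\to\Z[E]^-,\qquad \lambda(f\wedge h)=\sum_{x\ne y}\ord_x(f)\ord_y(h)[x-y].$$
Then $\lambda\delta[f]$ is the class of $\eta_f$, because the terms coming from two distinct poles of $f$ cancel in pairs. If $\deg f=2$, then $\alpha_1+\alpha_2=\beta_1+\beta_2=\gamma_1+\gamma_2$ in $E$, so the terms of $\eta_f$ also cancel in pairs. There are no functions of degree $1$. Thus $\lambda\delta$ vanishes on $\mc F_2B_2(K)$, and the statement follows from Theorem \ref{thm:main}.

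\begin{proof}[Proof of Proposition \ref{prop:lower}]
For $x\in X$ consider the homomorphism
$$\partial_x\colon \Lambda^2K^\times\to\Div(X),\qquad f\wedge h\mapsto \ord_x(f)\cdot(h)-\ord_x(h)\cdot(f).$$
If $h$ is non-constant and $h(x)=1$, then $\partial_x\delta[h]$ is a non-zero multiple of $(h)$. Therefore

\smallskip
$(*)$ every principal divisor is a rational combination of divisors of functions of degree at most $d_\Q(X)$.
\smallskip

\noindent In particular $d_\Q(X)\geq1$, which settles the case $g=0$.

Let $g=1$. Choose general triples $\alpha_i$ and $\beta_j$ in $E$, each with sum zero. They are disjoint, and $\alpha_1+\alpha_i\ne\beta_1+\beta_j$ for all $i,j$. Put $z=\alpha_1-\beta_1$. Then $-z$ is none of the points $\alpha_i-\beta_j$. The two triples span a pencil without base points. If the $\gamma_i$ form a general member of this pencil, then $-z$ is also none of the points $\beta_i-\gamma_j$, $\gamma_i-\alpha_j$. So for the corresponding function $f$, the element $\eta_f$ contains $[z]$ but not $[-z]$. Hence $\lambda\delta[f]\neq0$ in $\Z[E]^-\otimes\Q$, and $d_\Q(X)\geq3$.

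Let $g\geq2$. Let $X_0$ be the hyperelliptic reduction, with involution $\iota$. If $X$ itself is hyperelliptic we use the trivial valuation. By Castelnuovo's inequality, every function of degree at most $g$ on $X_0$ is $\iota$-invariant. Reduction of divisors preserves effectivity, degree and linear equivalence. So if $d_\Q(X)\leq g$, then by $(*)$ every principal divisor on $X$ has $\iota$-invariant reduction. Choose $\alpha,w\in X$ whose reductions satisfy $\iota\alpha_0\ne\alpha_0$ and $w_0\neq\alpha_0$. By Riemann--Roch there is a principal divisor $(2g+1)\alpha-(g+1)w-D$ with $D$ effective of degree $g$. Its reduction has positive multiplicity at $\alpha_0$ and non-positive multiplicity at $\iota\alpha_0$, a contradiction.

Finally, a very general complex curve lies over the generic point of the fine moduli space over $\ol\Q$ of curves with symplectic level $3$ structure. This space is irreducible, and its local ring at a hyperelliptic point is dominated by a valuation ring of $\mb C$.
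\end{proof}

\section{The Lowering of Degree}
\label{sec:degree}

We view $\mb P^1(K)$ as the set of lines in $K^2$, where $z\in K$ is spanned by $(z,1)$ and $\infty$ by $(1,0)$. The cross ratio of four distinct points is
\begin{equation}
\label{cross}
r(p_0,p_1,p_2,p_3)=\frac{\det(p_3,p_0)\det(p_2,p_1)}{\det(p_3,p_1)\det(p_2,p_0)},
\end{equation}
so that $r(0,\infty,1,z)=z$. The transpositions $(01)$, $(23)$, $(02)$ generate the symmetric group, and they replace $r$ by $r^{-1}$, $r^{-1}$, $1-r$ respectively. Hence $\deg r$ does not depend on the order of the points, and we call it the \emph{degree of the quadruple}. For $(p_0,\dots,p_4)=(0,\infty,1,x,y)$ the expression (\ref{five}) equals
\begin{equation}
\label{faces}
\sum_{i=0}^4(-1)^i[r(p_0,\dots,\widehat{p_i},\dots,p_4)].
\end{equation}

\begin{definition}
A \emph{model} is a coherent $\mc O_X$-submodule $V$ of rank two of the constant sheaf $K^2$. For $p\in\mb P^1(K)$ let $V_p=V\cap p$, a line subbundle of the vector bundle $V$, and put
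$$e_p(V)=\deg V-2\deg V_p.$$
\end{definition}

Every line subbundle of $V$ has the form $V_p$. The number $e_p(V)$ is the self-intersection of the corresponding section of the ruled surface $\mb P(V)$, and it has the parity of $\deg V$. It is unchanged when $V$ is twisted by a divisor, or when an element of $GL_2(K)$ acts on both $p$ and $V$. We use the following result, which is valid in every characteristic.

\begin{theorem}[Nagata \cite{N}]
\label{thm:nagata}
Every vector bundle $V$ of rank two on $X$ has a line subbundle $L$ with $\deg V-2\deg L\leq g$.
\end{theorem}

In particular, if $V$ is a model and $\deg V\equiv g-1\pmod 2$, then $e_p(V)\leq g-1$ for some $p$.

\begin{lemma}
\label{lem:bound}
For every model $V$ and distinct points $p_0,\dots,p_3$ we have
$$2\deg r(p_0,p_1,p_2,p_3)\leq \sum_{i=0}^3e_{p_i}(V).$$
\end{lemma}

\begin{proof}
The numerator and the denominator of (\ref{cross}) are non-zero homomorphisms $\bigotimes_iV_{p_i}\to(\det V)^{\otimes2}$. So $r$ is a ratio of two regular sections of a line bundle of degree $2\deg V-\sum\deg V_{p_i}=\frac12\sum e_{p_i}(V)$.
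\end{proof}

\begin{lemma}
\label{lem:model}
Let $f\in K\bs\{0,1\}$ have degree $n$, and let $a$ be an integer with $0\leq a\leq n$. There is a model $V$ with
$$e_0(V)=e_\infty(V)=e_1(V)=a,\qquad e_f(V)=2n-3a.$$
\end{lemma}

\begin{proof}
Write $(f)=A-C$ and $(1-f)=B-C$, where $A,B,C$ are effective divisors of degree $n$ with disjoint supports. Choose effective divisors $A'\leq A$, $B'\leq B$, $C'\leq C$ of degree $a$, and put
$$V=\{(u,v)\in\mc O^2\mid u\in\mc O(-A'),\ u-v\in\mc O(-B'),\ v\in\mc O(-C')\}.$$
Then $\deg V=-3a$, and
$$V_0\cong\mc O(-B'-C'),\qquad V_\infty\cong\mc O(-A'-B'),\qquad V_1\cong\mc O(-A'-C').$$
A pair $(fv,v)$ lies in $\mc O^2$ exactly when $v\in\mc O(-C)$. In that case $fv\in\mc O(-A)$ and $fv-v\in\mc O(-B)$, so the pair lies in $V$. Thus $V_f\cong\mc O(-C)$, and the formulas follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Take the model $V$ of Lemma \ref{lem:model} with $a=g+1$. The four numbers $e_0,e_\infty,e_1,e_f$ have sum $2n$. Each is at least $g+1$, since $n\geq2g+2$. As $\deg V\equiv g-1\pmod2$, Theorem \ref{thm:nagata} gives $h\in\mb P^1(K)$ with $e_h(V)\leq g-1$. In particular $h\notin\{0,\infty,1,f\}$.

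If any one of the points $0,\infty,1,f$ is replaced by $h$, the sum of the four numbers drops by at least $2$. By Lemma \ref{lem:bound}, the resulting quadruple has degree at most $n-1$. So in the relation (\ref{faces}) for $(0,\infty,1,h,f)$, the four terms other than $[f]$ have degree at most $n-1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The Relations between the Generators}
\label{sec:rel}

Let $N_m$ be the following simplicial complex with vertex set $\mb P^1(K)$: a finite set is a simplex if all its four-element subsets have degree at most $m$. In particular every set of at most three points is a simplex. The group $GL_2(K)$ acts on $N_m$.

\begin{proposition}
\label{prop:acyclic}
If $m\geq2g+1$, then $H_2(N_m,\Z)=H_3(N_m,\Z)=0$.
\end{proposition}

We first set up the trees. For $x\in X$ let $T_x$ be the Bruhat--Tits tree at $x$ \cite[II.1]{Se}. Its vertices are the $\mc O_{X,x}$-lattices in $K^2$ up to scaling, and its edges come from inclusions of colength one. Let $S\subset X$ be finite. The product $\prod_{x\in S}T_x$ is a cube complex, which we equip with the $\ell^1$-metric. Its vertices are the models equal to $\mc O^2$ outside $S$, up to twists by divisors supported on $S$. So $e_p$ and the parity of $\deg V$ are defined on vertices, and adjacent vertices have opposite parities.

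A submodel $V'\subset V$ of colength one at $x$ is determined by a line $\ell$ in the fibre of $V$ at $x$. We have $e_p(V')=e_p(V)-1$ if $\ell$ is the fibre of $V_p$, and $e_p(V')=e_p(V)+1$ otherwise. This alternative depends only on the lattices at $x$. Hence $e_p$ is a sum of functions on the individual trees, which we extend linearly over the edges. Each summand has slopes $\pm1$ and decreases along exactly one edge at every vertex, so it is convex. Therefore $e_p$ is affine on every cube, is $1$-Lipschitz, and is convex along the paths whose coordinates are geodesics of constant speed. Convexity and midpoints below refer to these paths.

Call a vertex $v$ \emph{marked} if its parity is that of $g-1$. For each marked $v$, Theorem \ref{thm:nagata} lets us choose $p(v)\in\mb P^1(K)$ with $e_{p(v)}(v)\leq g-1$. Then for every point $y$
\begin{equation}
\label{lip}
e_{p(v)}(y)\leq g-1+\operatorname{dist}(y,v).
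\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:acyclic}]
Let $z$ be a simplicial cycle in $N_m$ of dimension $2$ or $3$.

\emph{Step 1: the cycle $z$ lies in a nerve.} Let $\tau$ be a simplex of $z$. An element of $GL_2(K)$ moves $\tau$ into a set $\{0,\infty,1,f\}$ with $n=\deg f\leq m$. Lemma \ref{lem:model} with $a=0$ and with $a=n$ then gives two models $V',V''$ such that $e_p(V')+e_p(V'')=n$ for all $p\in\tau$. Choose $S$, and a product $Y\subset\prod_{x\in S}T_x$ of finite subtrees with $\dim Y\geq3$, so that $Y$ contains these models for all $\tau$. At the midpoint of $V'$ and $V''$ we have $e_p\leq m/2$ for all $p\in\tau$.

Let $P\subset\mb P^1(K)$ be the finite set consisting of the vertices of $z$ and the points $p(v)$ for marked $v\in Y$. Choose a real number $t$ with $m/2<t<(m+1)/2$ that differs from $\max_{y\in Q}\min_{p\in P}e_p(y)$ for every cube $Q$ of $Y$. Put
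$$U_p=\{y\in Y\mid e_p(y)<t\},\qquad U=\bigcup_{p\in P}U_p,$$
and let $\mc N$ be the nerve of this open covering of $U$. By the previous paragraph, $z$ is a cycle in $\mc N$.

Suppose that four of the sets $U_p$ meet. The sum of the four functions $e_p$ is then less than $2m+2$ at some point, and hence at some vertex. By Lemma \ref{lem:bound} the quadruple has degree at most $m$. Thus $\mc N\subset N_m$.

All intersections of the sets $U_p$ are convex, so they are empty or contractible. By the nerve theorem, a partition of unity subordinate to the covering gives a homotopy equivalence $\pi\colon U\to\mc N$. It remains to show that $\pi\colon U\to N_m$ induces zero on $H_2$ and $H_3$.

\emph{Step 2: the homology of $U$.} Let $Y'$ be the union of the closed cubes contained in $U$. The average distance from a point of a $3$-cube to its four marked vertices is $3/2$. Since $g+1/2\leq m/2<t$, the inequality (\ref{lip}) shows that $Y'$ contains all $3$-cubes, and therefore the $3$-skeleton of $Y$.

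Let $Q$ be a cube not contained in $U$. By the choice of $t$ it has an interior point $y_Q$ at which $e_p>t$ for all $p\in P$. As $e_p$ is affine on $Q$, a ray from $y_Q$ that has entered $U_p$ stays in $U_p$. So radial projection from $y_Q$ is a deformation retraction of $U\cap Q$ onto $U\cap\partial Q$. Performing these retractions in order of decreasing dimension, we deform $U$ onto $Y'$.

Since $Y$ is contractible, it follows that $H_2(U)=0$, and that $H_3(U)$ is generated by the spheres $\partial Q$, where $Q$ runs over the $4$-cubes of $Y$.

\emph{Step 3: the boundary of a $4$-cube.} Let $Q$ be a $4$-cube. Its eight marked vertices form four pairs of opposite vertices. Opposite vertices are at distance $4$, and any other two marked vertices are at distance $2$. Put $\varrho=\min(2,t-g+1)>3/2$. For a marked vertex $v\in Q$ let
$$W_v=\{y\in\partial Q\mid \operatorname{dist}(y,v)<\varrho\}.$$
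These sets cover $\partial Q$, and $W_v\subset U_{p(v)}$ by (\ref{lip}). A partition of unity $(\phi_v)$ subordinate to them defines a map $\pi'=\sum\phi_v\cdot p(v)\colon\partial Q\to\mc N$. Both $\pi(y)$ and $\pi'(y)$ lie in the simplex $\{p\mid y\in U_p\}$, so $\pi'$ is homotopic to $\pi|_{\partial Q}$. The sets $W_v$ of opposite vertices are disjoint. Hence the image of $\pi'$ lies in the union of the simplices $p(I)$, where $I$ is a set of marked vertices of $Q$ containing no opposite pair.

Fix a marked vertex $v_0\in Q$. We claim that $p(I\cup\{v_0\})$ is a simplex of $N_m$ for every such $I$. Four distinct points of this set have the form $p(v_1),\dots,p(v_4)$, where the $v_i$ are distinct and include at most one opposite pair. So one of them, say $v_1$, is at distance $2$ from the other three. By (\ref{lip}),
$$\sum_{i=1}^4e_{p(v_i)}(v_1)\leq(g-1)+3(g+1)=2(2g+1),$$
and the claim follows from Lemma \ref{lem:bound}. Thus $\pi'(\partial Q)$ lies in the closed star of $p(v_0)$ in $N_m$, which is contractible.
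\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
The map is surjective by Theorem \ref{thm:main}. We construct a left inverse.

By (\ref{two}), the element $[r(p_0,p_1,p_2,p_3)]\in\ol B_2^{(m)}(K)$ is an alternating function of the vertices of a $3$-simplex of $N_m$. So it defines a $GL_2(K)$-invariant homomorphism $\kappa\colon C_3(N_m)\to\ol B_2^{(m)}(K)$ on oriented simplicial chains. By (\ref{faces}), $\kappa$ vanishes on boundaries. Since $H_3(N_m)=0$, it vanishes on all cycles.

Let $\tau$ be an ordered quadruple of distinct points, of any degree. Its formal boundary $\partial\tau$ is a $2$-cycle in $N_m$. Since $H_2(N_m)=0$, we have $\partial\tau=\partial c_\tau$ for some $c_\tau\in C_3(N_m)$. The element $\rho(\tau)=\kappa(c_\tau)$ does not depend on the choice of $c_\tau$. It is therefore alternating and $GL_2(K)$-invariant. In particular it depends only on $r(\tau)$, and it respects (\ref{two}). If $\tau_0,\dots,\tau_4$ are the faces of a quintuple of distinct points, then $\sum(-1)^ic_{\tau_i}$ is a cycle, so $\sum(-1)^i\rho(\tau_i)=0$.

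Hence $[r(\tau)]\mapsto\rho(\tau)$ is a homomorphism $\ol B_2(K)\to\ol B_2^{(m)}(K)$. For $\tau$ of degree at most $m$ we may take $c_\tau=\tau$, so this homomorphism is a left inverse.
\end{proof}

\section{The Case of the Algebraic Closure of a Finite Field}
\label{sec:finite}

In this section $k=\ol{\mb F}_p$, $g\geq2$ and $n=g+1$. Fix a finite field $\mb F_{q_0}$ over which $X$ is defined and has a rational point. We use this point to identify each $\Pic^d$ with the Jacobian $J$. For a power $q$ of $q_0$ put
$$\Omega=X(\mb F_q),\qquad G=J(\mb F_q),$$
so that $\Omega\subset G$. Implied constants depend only on $X$. Weil's bounds \cite{W} give $|\Omega|\sim q$, $|G|\sim q^g$, and
\begin{equation}
\label{weil}
|S(\chi)|\leq(2g-2)\sqrt q,\qquad\text{where } S(\chi)=\sum_{x\in\Omega}\chi(x),
\end{equation}
for every non-trivial character $\chi$ of $G$.

For a class $M$ of degree $g$, let $\nu(M)$ be the number of tuples in $\Omega^g$ with sum $M$. Then $\nu(M)=O(q^{h^0(M)-1})$. The letter $L$ will always denote an $\mb F_q$-rational class of degree $n$, and $\Omega_L\subset\Omega^n$ is the set of tuples with sum $L$. We need two counting lemmas.

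\begin{lemma}
\label{lem:many}
After enlarging $q_0$, there is $\varepsilon>0$ such that for all large $q$ and all distinct $\alpha,\beta\in\Omega$
$$\sum_L\nu(L-\alpha)\nu(L-\beta)\geq\varepsilon q^g.$$
\end{lemma}

\begin{proof}
The sum is the number of $\mb F_q$-points of
$$Z_{\alpha,\beta}=\{(A,B)\in X^g\times X^g\mid \alpha+A\sim\beta+B\}.$$
These are fibres of one morphism $X^{2g}\to J$, so their components have bounded degree in a fixed projective embedding. By the Lang--Weil estimate \cite{LW}, it suffices to find in each $Z_{\alpha,\beta}$ a geometrically irreducible component of dimension $g$ defined over $\mb F_q$.

The variety $Z_{\alpha,\beta}$ is the fibre product of two generically finite surjections $X^g\to\Pic^n$. So it has components dominating $\Pic^n$, and these have dimension $g$. We will show that for all but finitely many pairs of distinct points $\alpha,\beta\in X(k)$ there is only one such component. It is then defined over every field of definition of $\alpha$ and $\beta$. The finitely many remaining pairs are handled by enlarging $q_0$.

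The map $\operatorname{Sym}^gX\to\Pic^g$ is an isomorphism away from the special classes, which have codimension $2$. So $k(X^g)/k(\Pic^g)$ is Galois with group $\mathfrak S_g$. Let $\Delta\subset\Pic^g$ be the set of classes $2x+D$ with $D$ effective of degree $g-2$. A general such class is non-special, because $h^0(2x)=1$ for general $x$. The extension is unramified at all prime divisors other than $\Delta$, and an inertia group at $\Delta$ contains a transposition. Hence its unique quadratic subextension ramifies exactly at $\Delta$.

Suppose that $Z_{\alpha,\beta}$ has more than one dominating component. Then the two Galois extensions of $k(\Pic^n)$ intersect non-trivially. Every proper normal subgroup of $\mathfrak S_g$ consists of even permutations, so the two extensions have the same quadratic subextension. Therefore $\Delta+\alpha=\Delta+\beta$. Applying this to $2\beta+D\in\Delta$, we get $\alpha+\beta+D\in\Delta$ for all effective $D$ of degree $g-2$. For general $D$ the divisor $\alpha+\beta+D$ is reduced and equivalent to a non-reduced one, so it is special. This forces $h^0(\omega_X-\alpha-\beta)\geq g-1$, that is, $h^0(\alpha+\beta)=2$. Thus $X$ is hyperelliptic and $\beta=\iota\alpha$.

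Moreover $\alpha-\iota\alpha$ lies in the stabilizer of $\Delta$, which is a proper closed subgroup of $J$. If this happened for infinitely many $\alpha$, it would happen for all $\alpha$. The stabilizer would then contain all the classes $(\alpha-\iota\alpha)-(\alpha'-\iota\alpha')=2(\alpha-\alpha')$. These generate $J$, a contradiction.
\end{proof}

\begin{definition}
The class $L$ is \emph{good} if $h^0(L-x)=1$ for all $x\in X(k)$, and $|\Omega_L|\geq q/2$. Otherwise it is \emph{bad}.
\end{definition}

For a good class, $|L|$ is a pencil without base points.

\begin{lemma}
\label{lem:bad}
For distinct $\alpha,\beta\in\Omega$ we have $\sum_{L\text{ bad}}\nu(L-\alpha)\nu(L-\beta)=O(q^{g-1})$.
\end{lemma}

\begin{proof}
If $h^0(L-x)>1$, then $L=\omega_X-D+x$ with $D$ effective of degree $g-2$. Such classes form a closed set of dimension at most $g-1$. By Parseval's identity and (\ref{weil}),
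$$\sum_L\left(|\Omega_L|-\frac{|\Omega|^n}{|G|}\right)^2=\frac1{|G|}\sum_{\chi\ne1}|S(\chi)|^{2n}=O(q^{g+1}).$$
Since $|\Omega|^n/|G|\sim q$, only $O(q^{g-1})$ classes have $|\Omega_L|<q/2$. So there are $O(q^{g-1})$ bad classes in all.

Write $h^0(L)=s+1$, where $s\geq1$, and let $j$ be the number of base points of $|L|$ among $\alpha,\beta$. Then $\nu(L-\alpha)\nu(L-\beta)=O(q^{2s-2+j})$. In particular, the bad classes with $(s,j)=(1,0)$ contribute $O(q^{g-1})$.

In all other cases, subtracting these $j$ points from $L$ gives a class $M$ of degree $d=n-j$ with $h^0(M)=s+1$ and $h^1(M)=s+j-1>0$. The classes with these invariants form a locus of dimension at most $d-2s$. This is Martens' inequality \cite[Chapter IV]{ACGH}, and its proof works in every characteristic: the tangent space to the locus annihilates the image of $H^0(M)\otimes H^0(\omega_X-M)\to H^0(\omega_X)$, and this image has dimension at least $h^0(M)+h^1(M)-1=g-d+2s$. So each pair $(s,j)\neq(1,0)$ contributes $O(q^{n-j-2s}q^{2s-2+j})=O(q^{g-1})$.
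\end{proof}

Consider the map
$$\xi\colon B_2(K)\otimes\Q\to\Lambda^2(\Div^0(X)\otimes\Q),\qquad [f]\mapsto(f)\wedge(1-f).$$
If $A,B,C$ are the fibres of $f$ over $0,1,\infty$, then $\xi[f]=A\wedge B+B\wedge C+C\wedge A$. Let $\Q[\Omega]^0$ be the space of $\Q$-divisors of degree zero supported on $\Omega$.

\begin{proposition}
\label{prop:span}
For all large $q$, the space $\Lambda^2\Q[\Omega]^0$ is spanned by the elements $\xi[f]$, where $f$ has degree $n$ and its fibres over $0,1,\infty$ are supported on $\Omega$.
\end{proposition}

\begin{proof}
We may extend scalars to $\mb R$. A linear functional on $\Lambda^2\mb R[\Omega]^0$ is given by an antisymmetric function $\psi\colon\Omega\times\Omega\to\mb R$ with $\sum_\beta\psi(\alpha,\beta)=0$ for all $\alpha$. Suppose that it kills all the elements in the statement. We must show that $\psi=0$.

Put $\|\psi\|^2=\sum\psi(\alpha,\beta)^2$ and $\widehat\psi_\alpha(\chi)=\sum_\beta\psi(\alpha,\beta)\chi(\beta)$. Then
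\begin{equation}
\label{pars}
\widehat\psi_\alpha(1)=0,\qquad \frac1{|G|}\sum_{\alpha,\chi}|\widehat\psi_\alpha(\chi)|^2=\|\psi\|^2.
\end{equation}
For tuples $A=(\alpha_i)$ and $B=(\beta_j)$ in $\Omega^n$ put $\Psi(A,B)=\sum_{i,j}\psi(\alpha_i,\beta_j)$, and let
$$R_L=\sum_{A,B\in\Omega_L}\Psi(A,B)^2.$$
We estimate $\sum_LR_L$ from above and from below.

\emph{The upper bound.} Let $L$ be good and $A,B,C\in\Omega_L$. Then
$$\Psi(A,B)=\Psi(A,C)-\Psi(B,C).$$
Indeed, if the three divisors are distinct, they are the fibres over $0,1,\infty$ of a function of degree $n$, and this is our assumption. If two of them coincide, it follows from antisymmetry. Summing over $C$ gives $|\Omega_L|\Psi(A,B)=u(A)-u(B)$, where
$$u(A)=n\sum_{i=1}^nT(\alpha_i,L),\qquad T(\alpha,L)=\sum_{\beta\in\Omega}\psi(\alpha,\beta)\nu(L-\beta).$$
By the Cauchy--Schwarz inequality, and since $\nu(L-\alpha)\leq g!$ for good $L$,
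$$R_L\leq\frac2{|\Omega_L|}\sum_{A\in\Omega_L}u(A)^2\leq\frac{4n^4}q\sum_\alpha\nu(L-\alpha)T(\alpha,L)^2\leq\frac{4n^4g!}q\sum_\alpha T(\alpha,L)^2.$$
The function $T(\alpha,\cdot)$ is a convolution on $G$, with Fourier transform $\widehat\psi_\alpha S^g$. By (\ref{weil}) and (\ref{pars}), the sum of $T(\alpha,L)^2$ over all $\alpha$ and all $L$ is $O(q^g)\|\psi\|^2$. So the good classes contribute $O(q^{g-1})\|\psi\|^2$.

For bad $L$ we use the Cauchy--Schwarz bound
$$R_L\leq n^4\sum_{\alpha\ne\beta}\psi(\alpha,\beta)^2\nu(L-\alpha)\nu(L-\beta)$$
and Lemma \ref{lem:bad}. Altogether,
\begin{equation}
\label{upper}
\sum_LR_L=O(q^{g-1})\|\psi\|^2.
\end{equation}

\emph{The lower bound.} Expand $\Psi(A,B)^2$ into products $\psi(\alpha_i,\beta_j)\psi(\alpha_{i'},\beta_{j'})$. Group them according to whether both, one or neither of the equalities $i=i'$, $j=j'$ hold. This gives
$$\sum_LR_L=n^2\Sigma_1+2n^2(n-1)\Sigma_2+n^2(n-1)^2\Sigma_3,$$
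where $\Sigma_1,\Sigma_2,\Sigma_3$ are the sums of
$$\psi(\alpha_1,\beta_1)^2,\qquad\psi(\alpha_1,\beta_1)\psi(\alpha_1,\beta_2),\qquad\psi(\alpha_1,\beta_1)\psi(\alpha_2,\beta_2)$$
over all $A,B\in\Omega^n$ with $A\sim B$. Lemma \ref{lem:many} gives $\Sigma_1\geq\varepsilon q^g\|\psi\|^2$.

In the other two sums we detect the condition $A\sim B$ by characters. By (\ref{weil}) and (\ref{pars}),
$$\Sigma_2=\frac1{|G|}\sum_\chi \ol{S(\chi)}^{\,g}S(\chi)^{g-1}\sum_\alpha\ol{\chi(\alpha)}\,\widehat\psi_\alpha(\chi)^2=O(q^{g-1/2})\|\psi\|^2.$$
For $z\in G$ put $\varphi(z)=\sum_{\alpha-\beta=z}\psi(\alpha,\beta)$. Then $\varphi(0)=0$ and $\widehat\varphi(1)=0$. A non-zero $z$ has at most two representations as $\alpha-\beta$. Indeed, a second representation $\alpha'-\beta'$ gives two distinct equivalent divisors $\alpha+\beta'$ and $\alpha'+\beta$. As $g\geq2$, the curve is then hyperelliptic and $(\alpha',\beta')=(\iota\beta,\iota\alpha)$. Hence $\sum_z\varphi(z)^2\leq2\|\psi\|^2$, and
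$$\Sigma_3=\frac1{|G|}\sum_\chi|S(\chi)|^{2g-2}\widehat\varphi(\chi)^2=O(q^{g-1})\|\psi\|^2.$$

Comparing with (\ref{upper}), we get $\varepsilon q^g\|\psi\|^2=O(q^{g-1/2})\|\psi\|^2$. For large $q$ this forces $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Every finite subset of $X(k)$ lies in $\Omega$ for arbitrarily large $q$. By Proposition \ref{prop:span}, the map $\xi$ is therefore already surjective on $\mc F_{g+1}B_2(K)\otimes\Q$. It remains to see that $\xi$ is injective.

The group $k^\times$ is torsion, so $K^\times\otimes\Q$ embeds in $\Div^0(X)\otimes\Q$, and $\ker\xi=\ker\delta\otimes\Q$. By Suslin's theorem \cite[Theorem 5.2]{S}, $\ker\delta$ is a quotient of $K_3(K)$. By Harder's theorem \cite{H} (see \cite[VI.6]{Wb}), the group $K_3$ of a global field of positive characteristic is torsion. The field $K$ is a directed union of such fields, so $\ker\xi=0$.

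Thus $d_\Q(X)\leq g+1$. For hyperelliptic curves, Proposition \ref{prop:lower} gives the opposite inequality.
\end{proof}

\end{document}
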